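\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MAJ}{\mathrm{MAJ}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Short Construction of Log-Depth\\ Monotone Circuits for Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider explicit monotone circuits of small depth for the majority function. Looking for an alternative to the AKS sorting network, Dobrokhotova-Maikova, Kozachinskiy and Podolskii constructed such circuits of polynomial size and depth $O(\log^{5/3} n)$.

We give a shorter proof of their theorem, which yields depth $O(\log n)$ and size $O(n\log n)$. These bounds also follow from the AKS network, so our contribution is the proof. Its core is a single induction on one inequality, and the only result it takes from the literature is the existence of explicit constant-degree expanders.
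\end{abstract}

\section{Introduction}

A monotone circuit computes a Boolean function using AND and OR gates of fan-in $2$. Its size is the number of gates, and its depth is the length of a longest path from an input to the output. The majority function $\MAJ_n$ equals $1$ on those $x\in\{0,1\}^n$ that contain more than $n/2$ ones. Every circuit for it has depth at least $\log_2 n$. We are interested in how easily this bound can be matched, up to a constant factor, by an explicit monotone circuit.

Valiant~\cite{Valiant84} reached depth $O(\log n)$ by a short probabilistic argument, which does not give an explicit circuit. Explicit circuits usually come from sorting networks. Batcher's networks~\cite{Batcher68} give depth $O(\log^2 n)$, and the AKS network of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS83} gives depth $O(\log n)$. The latter is assembled from \emph{approximate halvers}, which are constant-depth networks obtained from expanders. It was simplified by Paterson~\cite{Paterson90} and Seiferas~\cite{Seiferas09}. Even in these versions, elements travel up and down a binary tree of bags whose capacities change over time, and the proof must control both the sizes of the bags and the number of elements that have strayed by each distance.

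For majority it is enough to separate the smaller half of the inputs from the larger half. Pippenger~\cite{Pippenger91} used expanders to build networks for this task of size about $2n\log_2 n$ and depth $O(\log^2 n)$. Jimbo and Maruoka~\cite{JM91,JM96} obtained depth $O(\log n)$ with a construction simpler than that of~\cite{AKS83}. These \emph{selection networks} are the closest predecessors of our circuit. They are designed to make the constant in the size bound small, a goal that we give up.

A different route was taken by Dobrokhotova-Maikova, Kozachinskiy and Podolskii~\cite{DKP24}. Their main theorem states that monotone circuits for $\MAJ_n$ of polynomial size and depth $O(\log^{5/3}n)$ can be built in polynomial time. The proof combines Valiant's amplification, hash functions of limited independence together with a tail bound for them, Viola's circuits for approximate majority~\cite{Viola09}, and two self-reductions through sorting networks with comparators of large arity. (Their paper also has a separate result on the depth of such networks, which we neither use nor reprove.)

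\paragraph*{Our results.}
We prove the main theorem of~\cite{DKP24} in the following stronger form.

\begin{theorem}\label{thm:main}
A deterministic algorithm, given $n$, outputs in time $\poly(n)$ a monotone circuit for $\MAJ_n$ of size $O(n\log n)$ and depth $O(\log n)$.
\end{theorem}

We regard the ones of the input as tokens and set $\lfloor n/2\rfloor$ opposite tokens against them. Tokens of each kind are swept along a chain of shrinking blocks, and opposite tokens cancel in pairs where the two chains meet. The circuit outputs $1$ if an input token survives.

Three things keep the proof short. First, by monotonicity we only need to analyze the case when the two kinds of tokens are equally numerous, and then a bound for either kind holds for both. Second, the blocks are fixed in advance and padded with constants, so there is no tree, no changing capacity and no rounding. Third, we analyze the sweeps one after another, as if the depth were $\Theta(\log^2 n)$, and observe separately that they can overlap in time.

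The individual ideas have earlier sources. Comparing along the edges of an expander and keeping geometrically decreasing bounds on the errors both come from~\cite{AKS83}. Concentrating the work near the middle of the array underlies the selection networks above. It is also used, together with the restriction to balanced inputs, for gates of large arity in~\cite{DKP24}. Sweeps of halvers over adjacent blocks appear in Goodrich's Zig-zag Sort~\cite{Goodrich14}, which has small size but large depth. Comparing two counts by cancelling tokens is familiar from population protocols~\cite{AAE08}, and our schedule is that of parallel bubble sort~\cite[Section~5.3.4]{Knuth98}. What we add is an arrangement of these ideas whose analysis takes half a page.

Section~\ref{sec:prelim} fixes notation and proves the standard halver lemma. Section~\ref{sec:circuit} contains the construction and its analysis. Section~\ref{sec:conclusion} lists the questions that remain.

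\section{Preliminaries}\label{sec:prelim}

We write $[m]$ for $\{1,\dots,m\}$ and $|x|$ for the number of ones in a Boolean vector $x$.

\subsection{From Comparators to Monotone Circuits}

We work with \emph{cells}, each storing one bit. A \emph{comparator} acts on an ordered pair of cells and replaces their contents $(a,b)$ by $(a\wedge b,\,a\vee b)$. Thus it turns $(1,0)$ into $(0,1)$ and leaves the other three pairs unchanged. A \emph{layer} is a set of comparators on disjoint pairs of cells. If every cell initially holds a variable or a constant, then $D$ layers form a monotone circuit of depth at most $D$ with two gates per comparator. Constants can be eliminated at the end without increasing size or depth.

\subsection{Expanders}

For $f,g\colon[m]\to\mathbb R$ let $\langle f,g\rangle=\frac1m\sum_u f(u)g(u)$ and $\|f\|=\sqrt{\langle f,f\rangle}$. We use the Margulis--Gabber--Galil expanders in the following form.

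\begin{theorem}[{\cite{GG81}; see \cite[Theorem~8.2]{HLW06}}]\label{thm:expander}
There is a constant $d$ such that for every perfect square $m$ one can compute in time $\poly(m)$ permutations $\pi_1,\dots,\pi_d$ of $[m]$ with the following property. The operator $(Mf)(u)=\frac1d\sum_{i=1}^d f(\pi_i(u))$ satisfies $\|Mf\|\le\|f\|/32$ whenever $\sum_u f(u)=0$.
\end{theorem}

The cited statement gives the factor $5\sqrt2/8$ in place of $1/32$, for the eight permutations that send $(y,z)\in\mathbb Z_{\sqrt m}^2$ to
\[
(y\pm2z,\,z),\qquad (y\pm(2z+1),\,z),\qquad (y,\,z\pm2y),\qquad (y,\,z\pm(2y+1)).
\]
Taking all compositions of length $30$ replaces $M$ by $M^{30}$, and $(5\sqrt2/8)^{30}<1/32$.

\subsection{Approximate Halvers}

A \emph{block} is a set of cells whose size is a power of $4$. Let $A$ and $B$ be disjoint blocks whose sizes are equal or differ by a factor of $4$, and let $m$ be the smaller size. We define a network $H(A,B)$ as follows. Cut both blocks into parts of size $m$ and number the cells of each part by $[m]$. For every part of $A$, every part of $B$ and every $i\in[d]$, apply the layer that compares cell $u$ of the first part with cell $\pi_i(u)$ of the second, for all $u\in[m]$. The AND always goes to $A$ and the OR to $B$. There are at most $4d$ layers.

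The next lemma is the halver argument of~\cite{AKS83} combined with the usual proof of the expander mixing lemma.

\begin{lemma}\label{lem:halver}
After $H(A,B)$ is applied, let $\alpha$ be the fraction of ones in $A$ and let $\beta$ be the fraction of zeros in $B$. Then
\[
\alpha\beta\le 2^{-10}(1-\alpha)(1-\beta).
\]
\end{lemma}

\begin{proof}
Take a part of $A$ with the most ones and a part of $B$ with the most zeros. Increasing $\alpha$ and $\beta$ only strengthens the claim, so we may replace them by the fractions in these two parts. Let $f,g\colon[m]\to\{0,1\}$ be the indicators of the ones in the first part and of the zeros in the second.

During $H(A,B)$ the bits in $A$ never increase and the bits in $B$ never decrease. Hence two cells that have been compared cannot end up holding $(1,0)$. That is, $f(u)g(\pi_i(u))=0$ for all $u$ and $i$. Since $M$ fixes constants and preserves averages, the Cauchy--Schwarz inequality and Theorem~\ref{thm:expander} give
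\[
0=\langle f,Mg\rangle=\alpha\beta+\langle f-\alpha,\,M(g-\beta)\rangle
\ge\alpha\beta-\tfrac1{32}\sqrt{\alpha(1-\alpha)\,\beta(1-\beta)}.
\]
The claim is trivial if $\alpha\beta=0$, and otherwise follows by rearranging and squaring.
\end{proof}

\section{Log-Depth Circuit for Majority}\label{sec:circuit}

We now prove Theorem~\ref{thm:main}. Let $N=4^h$ be the least power of $4$ with $N\ge16n$. Take disjoint \emph{left} blocks $L_0,\dots,L_h$ and \emph{right} blocks $R_0,\dots,R_h$ with
\[
|L_j|=|R_j|=N/4^j.
\]
Put the input $x$ into $n$ cells of $L_0$ and fill all other left cells with zeros. Put $\lfloor n/2\rfloor$ zeros into $R_0$ and fill all other right cells with ones.

The circuit performs rounds $t=1,\dots,h$. Round $t$ consists of the steps $(t,0),(t,1),\dots,(t,t)$, in this order:
\begin{itemize}
\item step $(t,j)$ with $j<t$ applies $H(L_j,L_{j+1})$ and $H(R_{j+1},R_j)$;
\item step $(t,t)$ applies $H(L_t,R_t)$.
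\end{itemize}
The output is the OR of all left cells after the last round.

A \emph{token} is a one in a left cell or a zero in a right cell. In a step $(t,j)$ with $j<t$, each comparator either does nothing or moves a token from block $j$ to block $j+1$ of the same side. So round $t$ moves tokens as follows:
\[
L_0\to L_1\to\dots\to L_t\quad\big|\quad R_t\leftarrow\dots\leftarrow R_1\leftarrow R_0.
\]
In step $(t,t)$, each comparator either does nothing or destroys one token on each side. Thus tokens are never created, and at all times
\begin{equation}\label{eq:balance}
\#\{\text{left tokens}\}-\#\{\text{right tokens}\}=|x|-\lfloor n/2\rfloor.
\end{equation}

When the two sides are balanced, the tokens disappear quickly.

\begin{lemma}\label{lem:tokens}
Let $|x|=\lfloor n/2\rfloor$ and $b_t=N/(16\cdot8^t)$. For all $0\le t\le h$ and $0\le j\le h$, after $t$ rounds each of the blocks $L_j$ and $R_j$ contains at most $2^jb_t$ tokens.
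\end{lemma}

We first derive the theorem from this lemma, and then prove the lemma in Section~\ref{sec:proof-tokens}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} If $|x|>n/2$, then by~\eqref{eq:balance} some left token survives, and the output is $1$. If $|x|=\lfloor n/2\rfloor$, then at the end every block has at most $2^hb_h=1/16$ tokens. So there are none, and the output is $0$. By monotonicity the output is also $0$ when $|x|<\lfloor n/2\rfloor$.

\emph{Depth.} Execute step $(t,j)$ at time $2t+j$. This step touches only blocks with index $j$ or $j+1$. If a later step $(t',j')$ shares a block with it, then either $t'=t$ and $j'>j$, or $t'>t$ and $j'\ge j-1$. In both cases $2t'+j'>2t+j$. Hence simultaneous steps use disjoint blocks and every block undergoes its steps in the original order, so the circuit is unchanged. There are at most $3h$ time slots of at most $4d$ layers each. The final OR of fewer than $2N$ cells adds depth at most $2h+1$. The total is $O(h)=O(\log n)$.

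\emph{Size and construction time.} Step $(t,j)$ has at most $2dN/4^j$ comparators. So each round has $O(n)$ gates, and the size is $O(n\log n)$. By Theorem~\ref{thm:expander} the gates can be listed in time $\poly(n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tokens}}\label{sec:proof-tokens}

We use induction on $t$. Initially $L_0$ and $R_0$ hold $\lfloor n/2\rfloor\le b_0$ tokens each, and the other blocks hold none.

Let $t\ge1$ and write $b=b_{t-1}$, so that $b_t=b/8$ and $|L_t|=2^{t+1}b$. Before round $t$, the blocks with index at least $t$ are untouched and have no tokens. Therefore, throughout the round, the number of tokens on each side is at most
\begin{equation}\label{eq:total}
\sum_{j<t}2^jb<2^tb=|L_t|/2.
\end{equation}
Blocks with index greater than $t$ remain untouched, which leaves two cases.

\medskip\noindent\emph{Blocks with index $j<t$.}
Let $m=|L_{j+1}|$, and let $p$ and $q$ be the numbers of tokens in $L_j$ and $L_{j+1}$ just after step $(t,j)$. Since $m\ge|L_t|$, we have $q\le m/2$ by~\eqref{eq:total}. Lemma~\ref{lem:halver} with $\alpha=p/(4m)$ and $\beta=1-q/m\ge1/2$ gives
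\[
\frac{p}{8m}\le2^{-10}\,\frac qm,\qquad\text{that is,}\qquad p\le\frac q{128}.
\]
All $q$ tokens began the round in $L_0,\dots,L_{j+1}$, so $q\le\sum_{i\le j+1}2^ib<2^{j+2}b$. Hence
\begin{equation}\label{eq:behind}
p\le2^jb/32\le2^jb_t,
\end{equation}
and $L_j$ is not touched again in this round. The same argument, with $\alpha$ and $\beta$ exchanged, gives~\eqref{eq:behind} for $R_j$.

\medskip\noindent\emph{Blocks with index $t$.}
After step $(t,t)$, the fractions of tokens in $L_t$ and $R_t$ have product at most $2^{-10}$, by Lemma~\ref{lem:halver}. So one of these two blocks has at most $|L_t|/32=2^tb/16$ tokens. By~\eqref{eq:behind}, the number of tokens on its whole side is at most
\[
\frac{2^tb}{16}+\sum_{j<t}\frac{2^jb}{32}<\frac{2^tb}{8}=2^tb_t.
\]
By~\eqref{eq:balance} the other side has exactly as many. In particular, both $L_t$ and $R_t$ have at most $2^tb_t$ tokens. \qed

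\begin{remark}
The only property of $\lfloor n/2\rfloor$ that we used is that it is an integer between $0$ and $n$. Placing $k\le n$ zeros in $R_0$ instead gives a circuit of the same size and depth that tests whether $|x|>k$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The construction is short, but it is not practical. Its depth is about $6d\log_2 n$, and the expanders above have $d=8^{30}$. Better expanders would reduce $d$ greatly, and we have not tried to optimize it. It would be interesting to find an explicit circuit whose constant is close to Valiant's.

Our argument also does not give a sorting network. It treats one threshold at a time, whereas a sorting network must treat all thresholds on the same $n$ cells. We do not know whether sorting in depth $o(\log^2 n)$ has an equally short proof.

\end{document}
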